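\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\AC}{\mathrm{AC}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\KWP}{\mathrm{KWP}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\sPC}{\mathrm{sPC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\mathrm{pf}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
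\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakC}{\mathfrak{C}}

\begin{document}

\title{Definiteness of set theory up to height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gruza and {\L}e{\l}yk showed that the replacement scheme with the axiom of choice is height-categorical in adjunctive set theory and that, under a hypothesis stronger than $\Con(\ZF)$, choice cannot be omitted. We determine exactly what is needed. An extension of the replacement scheme is height-categorical if and only if its instances prove the Kinna--Wagner principle $\KWP_n$ for some natural number $n$. It is standalone height-categorical if and only if its parameter-free instances prove $V=\HOD$. Both characterizations have versions for an arbitrary sequential base theory. Assuming only $\Con(\ZF)$, we show that no scheme axiomatizing $\ZF$ is even height-complete. We also answer a question of Enayat, {\L}e{\l}yk and Molenda: the Replacement--Tarski scheme is not strongly internally categorical.
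\end{abstract}

\maketitle

\section*{Introduction}

Zermelo's categoricity argument tells us that the universe of sets, once its height is given, leaves no room for variation in width. The argument has internal versions, in which a deductive system takes the place of full second-order semantics. It can be carried out with impredicative comprehension \cite{VW}, and even in first-order logic if the two membership relations share their domain \cite{Vaa}. Suppose, however, that the two universes share only their ordinals and are compared in a predicative theory. Then the recursion on ranks may be unavailable. Our purpose is to determine when the conclusion survives.

\bigskip

We use the framework of Gruza and {\L}e{\l}yk \cite{GL}, which builds on \cite{EL}. A scheme is \emph{height-categorical} in a base $S$ if predicative comprehension over $S$ proves that any two of its strong models with isomorphic ordinals are isomorphic. Write $\rho$ for the replacement scheme together with the remaining axioms of $\ZF$, and $\AS$ for adjunctive set theory. By \cite[Theorem 5.5]{GL}, $\rho+\AC$ is height-categorical in $\AS$, while $\rho$ is not, although it becomes so when the base satisfies $\rho$ for all classes. The negative part assumes the consistency of $\ZFC$ with the existence of an uncountable well-founded model of $\ZFC$ in $L$. That paper leaves open whether its set-theoretic arguments have \emph{standalone} versions, in which comprehension admits no object parameters. More recently, Enayat, {\L}e{\l}yk and Molenda \cite{ELM} used a Cohen real to show that parameters matter for the related property of prescience. They also list as open the strong internal categoricity of the Replacement--Tarski scheme. To our knowledge, these are the closest earlier results.

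\bigskip

We replace the two examples $\rho+\AC$ and $\rho$ with a characterization. For every scheme $\tau$ extending $\rho$:
\begin{itemize}
\item $\tau$ is height-categorical in $\AS$ if and only if there is $n$ such that the instances of $\tau$ prove that every set injects into the $n$-th power set of an ordinal (Theorem~\ref{thm_main});
\item $\tau$ is standalone height-categorical in $\AS$ if and only if its parameter-free instances prove $V=\HOD$ (Theorem~\ref{thm_standalone}).
\end{itemize}
Both theorems are proved for every sequential theory $S$ in place of $\AS$, and all that $S$ contributes is the consistency of its finite fragments. Bases that impose a scheme on all classes are not covered. For $\ZF$ itself, we strengthen the negative result of \cite{GL} in four ways (Theorem~\ref{thm_complete}). The hypothesis is reduced to $\Con(\ZF)$, the scheme may be any axiomatization of $\ZF$, the base may be as strong as any consistent extension of $\ZF$, and the two models fail to be elementarily equivalent. The question from \cite{ELM} is answered by Theorem~\ref{thm_cat}.

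\bigskip

Section 1 fixes terminology and lists the results that we quote. In Section 2, we reduce provability in the base to definability in a two-sorted structure. Section~3 contains the first characterization, Section 4 treats arbitrary axiomatizations of $\ZF$, and Section 5 deals with the standalone case.

\section{Preliminaries}

We recall the notions from \cite{GL} in the form in which we need them. ``Definable'' means definable with parameters, unless we say otherwise.

\bigskip

A \emph{scheme} $\tau$ is a sentence of $\calL_\in\cup\{P\}$, where $P$ is a new unary predicate. Its \emph{instances} arise by substituting an $\calL_\in$-formula for $P$ and quantifying universally over the parameters. We write $T_\tau$ for the set of all instances and $T_\tau^\pf$ for the set of parameter-free ones. The scheme $\rho$ is the conjunction of extensionality, empty set, pairing, union, power set, infinity, foundation, and the sentence: if the ordered pairs in $P$ form a partial function, then the image of every set under it is a set. Separation is the case of partial identity functions. A scheme \emph{extends} $\rho$ if it logically implies $\rho$.

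The axioms of $\AS$ say that there is an empty set and that $x\cup\{y\}$ always exists. Throughout, $S$ is a \emph{sequential} theory in a finite language, that is, a theory with a fixed formula $x\in y$ for which it proves $\AS$. A model of $\PC[S]$ is a structure $(\calA,\calX)$, where $\calA\models S$ and $\calX$ is a family of subsets of $\calA$, called classes, which contains every set definable in $(\calA,X_1,\ldots,X_k)$ for $X_1,\ldots,X_k\in\calX$. For a model of $\sPC[S]$, this is required only of the sets definable there without parameters. Relations are coded by classes of Kuratowski pairs.

A \emph{strong model} of $\tau$ in $(\calA,\calX)$ is a structure $\calM$ given by three classes (a domain, a congruence serving as equality, and a membership relation) such that $(\calM,Y)\models\tau$ for every subclass $Y$ of the domain that is invariant under the congruence. We identify $\calM$ with its quotient. Two strong models have \emph{the same height} if some class is an isomorphism between their ordinals.

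\begin{defn}
\

\textbf{a.} $\tau$ is \emph{categorical} in $S$ if $\PC[S]$ proves that any two strong models of $\tau$ are isomorphic.

\textbf{b.} $\tau$ is \emph{height-categorical} in $S$ if $\PC[S]$ proves that any two strong models of $\tau$ of the same height are isomorphic.

\textbf{c.} $\tau$ is \emph{height-complete} in $S$ if, for each $\calL_\in$-sentence $\alpha$, $\PC[S]$ proves that any two strong models of $\tau$ of the same height agree on $\alpha$.

The \emph{standalone} variants are obtained by using $\sPC[S]$.
\end{defn}

Borrowing a symbol from Visser, we put
\[
\mho(S)=\{\Con(S_0)\colon S_0\text{ is a finite subset of }S\},
\]
and read this as a set of $\calL_\in$-sentences. Note that $\ZF$ proves $\mho(\AS)$ and $\mho(\mathrm{PA})$. By reflection, every extension $S$ of $\ZF$ in $\calL_\in$ proves $\mho(S)$.

\begin{fact}[Pudl\'ak \cite{Pud}; see also \cite{Vis}]\label{fact_pudlak}
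Let $U$ be a sequential theory, $U_0$ a finite subset of $U$, and $N$ an interpretation of $\mathrm{I}\Sigma_1$ in $U$. Then some parameter-free formula defines, provably in $U$, an initial segment of $N$ that contains $0$, is closed under successor, and contains no cut-free refutation of $U_0$.
\end{fact}

Let $\calP^n(x)$ be the $n$-th iterated power set of $x$, and let $\calP^n(\Ord)=\bigcup_{\alpha}\calP^n(\alpha)$. These classes are transitive and increase with $n$, and $\calP^{n+1}(\Ord)$ is the class of all subsets of $\calP^n(\Ord)$.

\begin{defn}
The \emph{Kinna--Wagner principle} $\KWP_n$ says that every set injects into $\calP^n(\Ord)$.
\end{defn}

Thus $\KWP_0$ is $\AC$, and $\KWP_n$ implies $\KWP_{n+1}$.

\begin{fact}[Monro \cite{Mon}; see also \cite{Sha}]\label{fact_monro}
For every $n$, $\ZFC+V=L$ proves that some forcing notion forces: there is a set $x$ such that $\KWP_n$ fails in $L(x)$.
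\end{fact}

The last fact is used only in Theorem~\ref{thm_complete}. Its first conclusion is due to Karagila and Schilhan \cite{KS}, and the second then follows from Grigorieff \cite{Gri}.

\begin{fact}[$\ZFC$]\label{fact_ks}
Suppose that $V$ is a set-generic extension of $L$ and that $K$ is an inner model of $\ZF$ satisfying $\KWP_m$ for some $m\in\omega$. Then $K=L(y)$ for some set $y$, and $V$ is a set-generic extension of $K$.
\end{fact}

\section{Ground work}

\subsection{Pairs}

In what follows, $I$ stands for either $\omega$ or $\Ord$.

\begin{defn}
\

\textbf{a.} An \emph{$I$-pair} is a two-sorted structure $\frakB=(\calM_1,\calM_2,F)$, where $\calM_1,\calM_2\models\ZF$ and $F$ is an isomorphism from $(I,\in)^{\calM_1}$ onto $(I,\in)^{\calM_2}$, given as a binary relation.

\textbf{b.} A sort $\calM$ of a structure $\frakB$ is \emph{(standalone) $\tau$-strong} in $\frakB$ if $(\calM,Y)\models\tau$ for every $Y\subseteq\calM$ that is (parameter-free) definable in $\frakB$. A pair is (standalone) $\tau$-strong if both its sorts are.
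\end{defn}

Each sort has its own equality. Hence $F$ is the only link between the sorts, even when their underlying sets overlap. We write formulas as $\varphi(\bar x;\bar y)$, with $\bar x$ of the first sort and $\bar y$ of the second.

The first lemma is the elimination of parameters from $\ZF$, due to Levy \cite{Lev}. We use the argument of Schindler and Schlicht \cite{SS}.

\begin{lem}\label{lem_par}
If $\calM$ is standalone $\rho$-strong in a structure $\frakB$, then $(\calM,Y)\models\rho$ for every $Y$ definable in $\frakB$ with parameters from $\calM$. In particular, $\calM\models\ZF$.
\end{lem}

\begin{proof}
By pairing, one parameter suffices. So let $G(x,z)$ be a parameter-free definable partial function on $\calM$, and let $a,p\in\calM$. The set $a'=\{\langle0,x\rangle\colon x\in a\}$ exists by parameter-free replacement. The partial function that sends $\{\langle0,x\rangle,\langle1,z\rangle\}$ to $G(x,z)$ is parameter-free definable. The image of $\calP(a'\cup\{\langle1,p\rangle\})$ under it is $\{G(x,p)\colon x\in a\}$.
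\end{proof}

\begin{lem}\label{lem_down}
Let $\tau$ extend $\rho$ and let $(\calA,\calX)\models\PC[S]$.

\textbf{a.} Every strong model of $\tau$ satisfies $\ZF+T_\tau+\mho(S)$.

\textbf{b.} Two strong models of $\rho$, together with a class isomorphism of their ordinals, form a $\rho$-strong $\Ord$-pair. Every relation parameter-free definable in this pair is coded by a class.

The same holds for $\sPC[S]$, with $T_\tau^\pf$ in \textbf{a} and ``standalone $\rho$-strong'' in \textbf{b}.
\end{lem}

\begin{proof}
Everything except $\mho(S)$ follows from comprehension and Lemma~\ref{lem_par}. Let $\calM$ be a strong model of $\tau$, and let $S_0\subseteq S$ be finite. Apply Fact~\ref{fact_pudlak} to the complete theory of the expansion of $\calA$ by the three classes of $\calM$, with $U_0=S_0$ and with $N$ given by $\omega^\calM$. The resulting initial segment is a class. By separation it is a set in $\calM$, so it is all of $\omega^\calM$. Since $\calM$ satisfies the cut-elimination theorem, $\calM\models\Con(S_0)$.
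\end{proof}

\subsection{Placing a pair in a model of the base}

We now prove a converse to Lemma~\ref{lem_down}. As in \cite[Theorem 3.4]{GL}, the strong models are placed on order indiscernibles. A model of $\ZF$ need not tolerate a linear order of its universe, so we represent each of its elements by a generically chosen dense set of indiscernibles.

\begin{lem}\label{lem_host}
Let $\frakB=(\calM_1,\calM_2,F)$ be a countable standalone $\rho$-strong $I$-pair with $\calM_1\models\mho(S)$. Let $S_0$ be a finite subset of $S$ that proves $\AS$. Then there are $\calA\models S_0$ and partial surjections $c_i\colon\calA\to\calM_i$ such that every relation on $\frakB$ that is (parameter-free) definable in the three-sorted structure $\frakC=(\frakB,\calA,c_1,c_2)$ is (parameter-free) definable in $\frakB$.

If both sorts of $\frakB$ have parameter-free definable linear orders, then $c_1$ and $c_2$ can be taken to be injective.
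\end{lem}

\begin{proof}
Separation gives induction on $\omega^{\calM_1}$ for parameter-free formulas of $\frakB$, so $F$ preserves the addition and multiplication of natural numbers. We therefore identify $\omega^{\calM_1}$ with $\omega^{\calM_2}$, and likewise the finite sets of numbers and the finite maps between them. In this proof, ``finite'' is meant in the sense of these models. Let $Q$ be their common set of rationals, coded by natural numbers.

All models of $S_0$ are infinite. By the Ehrenfeucht--Mostowski theorem, $L^{\calM_1}$ contains a model $\calE$ of the universal Skolemization of $S_0$ that is generated by distinct order indiscernibles $\langle e_q\colon q\in Q\rangle$. We take the $<_L$-least such model and sequence, so that both are parameter-free definable. Below, $\pi$ ranges over the order automorphisms of $Q$ that belong to $\calM_1$. Each $\pi$ induces an automorphism of $\calE$ with $\pi e_q=e_{\pi q}$.

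A \emph{colouring} is a pair $p=(p_1,p_2)$ of functions $p_i\in\calM_i$ with a common finite domain $\dom p\subseteq Q$. It \emph{supports} $a\in\calE$ if $a$ is generated by $\{e_q\colon q\in\dom p\}$. In that case, every $\pi$ fixing $\dom p$ pointwise fixes $a$. In particular, $p$ supports $e_q$ only if $q\in\dom p$. Put $\pi p=(p_1\circ\pi^{-1},p_2\circ\pi^{-1})$. This is a colouring, because the restriction of $\pi$ to $\dom p$ is coded by a number.

We build externally a chain of colourings $p^0\subseteq p^1\subseteq\cdots$. Call a colouring \emph{actual} if it is included in some $p^l$. We require that:
\begin{enumerate}
\item every finite subset of $Q$ is included in the domain of an actual colouring;
\item if $p$ is actual and $p'\supseteq p$ is a colouring, then $\pi p'$ is actual for some $\pi$ fixing $\dom p$ pointwise.
\end{enumerate}
There are countably many requirements, and we attend to each infinitely often. To meet (2) when $p\subseteq p^l$, choose $\pi$ that fixes $\dom p$ pointwise and moves $\dom p'\setminus\dom p$ off $\dom p^l$, and put $p^{l+1}=p^l\cup\pi p'$. Let $\calA$ be the reduct of $\calE$ to the language of $S$, taken as a new sort. Put $c_i(e_q)=p_i^l(q)$ for large $l$. By (2), the maps $c_i$ are onto.

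To each formula $\varphi(\bar u,\bar v)$ of $\frakC$, with $\bar u$ ranging over $\calA$ and $\bar v$ over the sorts of $\frakB$, we assign a parameter-free formula $\varphi^*(p,\bar u,\bar v)$ of $\frakB$:
\begin{itemize}
\item atomic formulas of $\frakB$ are unchanged, and those of $\calA$ are evaluated in $\calE$;
\item $(c_i(u)=v)^*$ is $(\exists q\in\dom p)(u=e_q\land v=p_i(q))$;
\item $*$ commutes with the connectives and with the quantifiers over $\frakB$;
\item $(\exists u\,\psi)^*$ says that there are $u\in\calE$ and a colouring $p'\supseteq p$ supporting $u$ such that $\psi^*(p',\bar uu,\bar v)$.
\end{itemize}
By induction on $\varphi$, for every $\pi$,
\[
\frakB\models\varphi^*(p,\bar a,\bar b)\leftrightarrow\varphi^*(\pi p,\pi\bar a,\bar b).
\]
We claim that whenever $p$ is actual and supports $\bar a$,
\[
\frakC\models\varphi(\bar a,\bar b)\iff\frakB\models\varphi^*(p,\bar a,\bar b).
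\]
This is again an induction, in which only the case $\exists u\,\psi$ needs an argument. If $a$ is a witness in $\frakC$, then by (1) some actual $p'\supseteq p$ supports $a$, and the induction hypothesis applies. Conversely, suppose that $p'\supseteq p$ supports $a$ and that $\psi^*(p',\bar aa,\bar b)$ holds. Take $\pi$ as in (2). Then $\pi\bar a=\bar a$, so $\psi^*(\pi p',\bar a\,\pi a,\bar b)$ holds. Since $\pi p'$ is actual and supports $\bar a$ and $\pi a$, the element $\pi a$ is a witness in $\frakC$. The claim gives the first assertion of the lemma; for parameter-free definitions, use the empty colouring.

\bigskip

For the second assertion, order the disjoint union $\calM_1\sqcup\calM_2$ by putting $\calM_1$ first, and stretch $\calE$ along this order. In detail, consider the expressions $t(s_1s_2)$, where $t$ is a Skolem term in the sense of $\calM_1$ and the $s_i\in\calM_i$ are finite increasing sequences whose lengths add up to the arity of $t$. The Skolem functions act by forming terms. To evaluate an atomic formula, equality included, replace the entries of the sequences with indiscernibles $e_q$ in the same order and evaluate in $\calE$. The order pattern is coded by a number, so this is definable in $\frakB$. The quotient by equality satisfies the universal sentences true in $\calE$, so its reduct $\calA$ is a model of $S_0$. Let $c_i$ be the inverse of the natural injection of $\calM_i$ into $\calA$. Then $\frakC$ is interpreted in $\frakB$ without parameters, by an interpretation that is the identity on $\frakB$.
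\end{proof}

\begin{lem}\label{lem_up}
Let $\frakB$ be as in Lemma~\ref{lem_host}, and let $\calM_i$ be (standalone) $\tau_i$-strong in $\frakB$ for $i=1,2$. Let $H$ be the statement: $\calN_1$ and $\calN_2$ are strong models of $\tau_1$ and $\tau_2$, respectively, and $I^{\calN_1}\simeq I^{\calN_2}$.

\textbf{a.} If $\mathrm{(s)}\PC[S]$ proves that $H$ implies $\calN_1\simeq\calN_2$, then an isomorphism from $\calM_1$ onto $\calM_2$ is (parameter-free) definable in $\frakB$.

\textbf{b.} If $\mathrm{(s)}\PC[S]$ proves that $H$ implies that $\calN_1$ and $\calN_2$ agree on a sentence $\alpha$, then $\calM_1$ and $\calM_2$ agree on $\alpha$.
\end{lem}

\begin{proof}
The given proof uses only a finite $S_0\subseteq S$, and we may assume that $S_0$ proves $\AS$. Take $\frakC$ from Lemma~\ref{lem_host}, and let $\calX$ consist of the subsets of $\calA$ that are (parameter-free) definable in $\frakC$. Then $(\calA,\calX)\models\mathrm{(s)}\PC[S_0]$. Let $\calN_i$ be the pullback of $\calM_i$ along $c_i$, including its equality. The invariant class relations on $\calN_1$ and $\calN_2$ are exactly the pullbacks of the relations (parameter-free) definable in $\frakB$. Hence $H$ holds, and both conclusions follow.
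\end{proof}

\subsection{Types}

The next lemma bounds the information that a formula can carry from one sort to the other. It is an argument in the style of Feferman and Vaught \cite{FV}, using Fra\"iss\'e--Hintikka types. The point is that these types lie in a finitely iterated power set of $I$.

Work in $\ZF$. For a set $v$ and a finite sequence $\bar b$ of its elements, put
\begin{align*}
t_0^v(\bar b)&=\{\langle0,i,j\rangle\colon b_i\in b_j\}\cup\{\langle1,i,j\rangle\colon b_i=b_j\}\cup\{\langle2,i,b_i\rangle\colon b_i\in I\},\\
t_{k+1}^v(\bar b)&=\{t_k^v(\bar bb)\colon b\in v\}.
\end{align*}
A Kuratowski triple of elements of $I$ lies in $\calP^4(I)$. Hence $t_k^v(\bar b)\in\calP^{k+5}(I)$.

\begin{lem}\label{lem_types}
For every formula $\varphi(\bar x;\bar y)$ of the language of pairs, there are $k$ and a $\Delta_0$-formula $\varphi^\flat$ such that $\ZF$ proves: if $u\subseteq v$ are nonempty transitive sets, $\bar a\in u$ and $\bar b\in v$, then
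\[
(u,v,\id_{I\cap u})\models\varphi(\bar a;\bar b)\iff\varphi^\flat(u,\bar a,t_k^v(\bar b)).
\]
\end{lem}

\begin{proof}
Put $\varphi$ in prenex form, and let $k$ be the number of its quantifiers of the second sort. Number the variables $y_i$ of that sort so that the free ones come first and the bound ones follow in the order of the prefix. We define $\varphi^\flat(u,\bar x,z_k)$. Bound the quantifiers of the first sort by $u$. Replace those of the second sort, from left to right, with quantifiers of the same kind over $z_{k-1}\in z_k$, \ldots, $z_0\in z_1$. In the matrix, replace $y_i\in y_j$, $y_i=y_j$ and $F(x,y_i)$ with $\langle0,i,j\rangle\in z_0$, $\langle1,i,j\rangle\in z_0$ and $\langle2,i,x\rangle\in z_0$, respectively. The equivalence holds for the matrix by the definition of $t_0^v$, and it passes through each quantifier by the definition of $t_{j+1}^v$.
\end{proof}

\section{Height-categoricity and Kinna--Wagner principles}

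\subsection{Definable isomorphisms}

We begin with an internal version of the theorem of Vop\v{e}nka and Balcar \cite{VB} and Monro \cite{Mon} on models with the same iterated power sets of ordinals. The case where both models satisfy $\AC$ is \cite[Theorem 5.5a]{GL}.

\begin{lem}\label{lem_iso}
Let $\frakB=(\calM_1,\calM_2,F)$ be a $\rho$-strong $\Ord$-pair. If $\calM_1\models\KWP_n$ for a standard $n$, then an isomorphism from $\calM_1$ onto $\calM_2$ is parameter-free definable in~$\frakB$.
\end{lem}

\begin{proof}
Both sorts satisfy separation, and hence $\in$-induction, for all formulas of $\frakB$. A \emph{match} is a $\frakB$-definable $\in$-isomorphism from a transitive subclass of $\calM_1$ onto a transitive subclass of $\calM_2$. By $\in$-induction, any two matches agree on their common domain, and every match $G$ satisfies $\rank G(x)=F(\rank x)$.

Let $G\colon D_1\to D_2$ be a match, and let $\calP(D_i)$ be the class of those sets of $\calM_i$ that are included in $D_i$. For $x\in\calP(D_1)$, the elements of $G[x]$ have rank below $F(\rank x)$. So $G[x]$ is a set of $\calM_2$ by separation. The same applies to $G^{-1}$. Therefore $x\mapsto G[x]$ is a match from $\calP(D_1)$ onto $\calP(D_2)$. Starting with $F$ and taking this step $n+3$ times, we obtain a parameter-free definable match
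\[
G\colon\calP^{n+3}(\Ord)^{\calM_1}\to\calP^{n+3}(\Ord)^{\calM_2}.
\]

A \emph{code} is a pair $(d,r)$ in $\calM_1$ such that $d\subseteq\calP^n(\Ord)$ and $r$ is a well-founded extensional relation on $d$. The domain of $G$ contains $r$ and all subsets of $d$. Since $G$ preserves $\Delta_0$-formulas, it maps $(d,r)$ isomorphically onto $(G(d),G(r))$, and it maps the subsets of $d$ onto the subsets of $G(d)$. Hence $G(r)$ is well-founded and extensional in $\calM_2$. Composing $G$ with the two Mostowski collapses gives a match whose domain is the collapse of $(d,r)$. It is definable uniformly in $(d,r)$.

By $\KWP_n$, every transitive set of $\calM_1$ is the collapse of a code. So the union of all these matches is a parameter-free definable match $J$ with domain $\calM_1$. Let $D$ be its range. The step above turns $J$ into a match from $\calM_1$ onto $\calP(D)$, which must coincide with $J$. Thus $\calP(D)=D$, and $D=\calM_2$ by $\in$-induction.
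\end{proof}

For $\calM\models\ZF$, let $D_I(\calM)$ be the $I$-pair $(\calM,\calM,\id_I)$. A structure of this kind underlies the proof of \cite[Theorem 5.5b]{GL}. Every relation definable in $D_I(\calM)$ is definable in $\calM$. Hence this pair is $\rho$-strong, and it is $\tau$-strong whenever $\calM\models T_\tau$.

\begin{lem}\label{lem_double}
If an isomorphism between the two sorts is definable in $D_I(\calM)$, then there is a standard $n$ such that, in $\calM$, every set injects into $\calP^n(I)$.
\end{lem}

\begin{proof}
The isomorphism is an automorphism of $\calM$ definable in $\calM$, so it is the identity by $\in$-induction. Let it be defined by $\varphi(x,\bar p;y,\bar q)$, and take $k$ from Lemma~\ref{lem_types}. Work in $\calM$. By reflection, there are arbitrarily large $\theta$ such that $\bar p,\bar q\in V_\theta$ and, for all $a,b\in V_\theta$,
\[
(V_\theta,V_\theta,\id_{I\cap\theta})\models\varphi(a,\bar p;b,\bar q)\iff a=b.
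\]
The left-hand side depends on $b$ only through $t_k^{V_\theta}(b\bar q)$. Therefore $b\mapsto t_k^{V_\theta}(b\bar q)$ is an injection of $V_\theta$ into $\calP^{k+5}(I)$.
\end{proof}

\subsection{Inner models}

To obtain sorts that are not elementarily equivalent, we pair a model with one of its inner models. All inner models are definable, possibly with parameters.

\begin{lem}\label{lem_inner}
Let $K$ be an inner model of $\calM\models\ZF$ that includes $\calP^k(\Ord)^\calM$ for every standard $k$. Let $\frakB=(K,\calM,\id_{\Ord})$.

\textbf{a.} If $Y\subseteq K$ is definable in $\frakB$, then $Y\cap V_\theta\in K$ for every ordinal $\theta$.

\textbf{b.} $\frakB$ is $\rho$-strong.
\end{lem}

\begin{proof}
Work in $\calM$, where $\frakB$ is definable.

a. Let $Y$ be defined by $\varphi(x,\bar p;\bar q)$. By reflection, for arbitrarily large $\theta$, the same formula defines $Y\cap V_\theta$ in $(V_\theta^K,V_\theta,\id_\theta)$. By Lemma~\ref{lem_types},
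\[
Y\cap V_\theta=\{a\in V_\theta^K\colon\varphi^\flat(V_\theta^K,a\bar p,t_k^{V_\theta}(\bar q))\}.
\]
The type $t_k^{V_\theta}(\bar q)$ lies in $\calP^{k+5}(\Ord)$, hence in $K$. So this set belongs to $K$ by $\Delta_0$-separation. The claim for smaller $\theta$ follows.

b. Only replacement in the first sort needs checking. The image of a set of $K$ under a $\frakB$-definable partial function on $K$ is $\frakB$-definable. It has bounded rank by replacement in $\calM$. So it belongs to $K$ by part a.
\end{proof}

In $\ZF$, define, uniformly in $m\in\omega$,
\[
K_m=\bigcup_{\alpha\in\Ord}L(\calP^m(\alpha)).
\]
These are the models $L(\calP^m(\Ord))$ of \cite{KS}. Let $\Par$ be the sentence saying that the set $E=\{m\in\omega\colon K_m\neq K_{m+1}\}$ is finite and has an even number of elements.

\begin{lem}[$\ZF$]\label{lem_K}
Let $m\in\omega$.

\textbf{a.} $K_m$ is an inner model of $\ZF+\KWP_{m+4}$ that includes $\calP^m(\Ord)$.

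\textbf{b.} $(K_j)^{K_m}=K_{\min(j,m)}$ for all $j\in\omega$. If $m\in E$, then $K_m$ and $K_{m+1}$ disagree on $\Par$.
\end{lem}

\begin{proof}
An inner model that includes $\calP^m(\beta)$ computes $\calP^j(\alpha)$ correctly for all $j\leq m$ and $\alpha\leq\beta$. So the union defining $K_m$ is increasing, and $K_j\subseteq K_m$ for $j\leq m$.

a. The class $K_m$ is transitive and closed under the G\"odel operations. Each of its subsets is included in some $L_\beta(\calP^m(\alpha))$. Hence it is an inner model \cite[Theorem 13.9]{Jec}. For transitive $y$, every set of $L(y)$ is, in $L(y)$, a surjective image of a set of finite sequences from $y\cup\Ord$. For $y=\calP^m(\alpha)$, such sequences lie in $\calP^{m+3}(\Ord)$. Sending each element to its fibre gives an injection into $\calP^{m+4}(\Ord)$.

b. For $j\leq m$, the equality follows from the opening observation. For $j\geq m$, we have $K_m=(K_m)^{K_m}\subseteq(K_j)^{K_m}\subseteq K_m$. Therefore $E^{K_m}=E\cap m$, which gives the second claim.
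\end{proof}

\begin{lem}\label{lem_jump}
Suppose that $\calM\models\ZF$, that $\omega^\calM$ is nonstandard, and that $\calM\models\neg\KWP_n$ for every standard $n$. Then $E^\calM$ has a nonstandard element.
\end{lem}

\begin{proof}
By overspill, it suffices to show that $E^\calM$ has arbitrarily large standard elements. Otherwise, there is a standard $m$ such that $K_m=K_j$ for all standard $j\geq m$. By Lemma~\ref{lem_inner}, the pair $(K_m,\calM,\id_{\Ord})$ is $\rho$-strong. Since $K_m\models\KWP_{m+4}$, Lemma~\ref{lem_iso} shows that $K_m\simeq\calM$. So $\calM\models\KWP_{m+4}$, a contradiction.
\end{proof}

\subsection{The characterization}

Recall that $\mho(S)$ may be omitted below when $S=\AS$.

\begin{thm}\label{thm_main}
Let $S$ be a sequential theory and let $\tau$ extend $\rho$. The following are equivalent.
\begin{enumerate}
\item $T_\tau+\mho(S)\vdash\KWP_n$ for some natural number $n$.
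\item $\tau$ is height-categorical in $S$.
\item $\PC[S]$ proves that every strong model of $\tau$ is isomorphic to every strong model of $\rho$ of the same height.
\item $\PC[S]$ proves that every strong model of $\tau$ agrees on $\Par$ with every strong model of $\rho$ of the same height.
\end{enumerate}
Moreover, (2) implies (1) for every scheme $\tau$ such that $T_\tau\vdash\ZF$.
\end{thm}

\begin{proof}
Assume (1), and consider any model of $\PC[S]$. By Lemma~\ref{lem_down}, a strong model of $\tau$ satisfies $\KWP_n$ and forms a $\rho$-strong $\Ord$-pair with any strong model of $\rho$ of the same height. The isomorphism from Lemma~\ref{lem_iso} is coded by a class. This gives (3) by the completeness theorem. Clearly, (3) implies (2) and (4).

Now suppose that $T_\tau\vdash\ZF$ and that (1) fails. The principles $\KWP_n$ get weaker as $n$ grows. So, by compactness, there is a countable model $\calM$ of $T_\tau+\mho(S)$ with nonstandard $\omega$ in which $\KWP_n$ fails for every standard $n$.

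The pair $D_{\Ord}(\calM)$ is $\tau$-strong. By Lemma~\ref{lem_double}, no isomorphism between its sorts is definable in it. Hence (2) fails by Lemma~\ref{lem_up}a.

By Lemma~\ref{lem_jump}, there is a nonstandard $\nu\in E^\calM$. By Lemma~\ref{lem_K}, one of $K_\nu$ and $K_{\nu+1}$ disagrees with $\calM$ on $\Par$; call it $K$. It satisfies $\mho(S)$, as it has the same natural numbers as $\calM$. The pair $(K,\calM,\id_{\Ord})$ is $\rho$-strong by Lemma~\ref{lem_inner}. Its second sort is $\tau$-strong, because the pair is definable in $\calM$. Hence (4) fails by Lemma~\ref{lem_up}b.
\end{proof}

\begin{remark}
The axiom of choice is thus far from necessary. For example, $\rho+V=L(\mathbb{R})$ is height-categorical in $\AS$, since $V=L(\mathbb{R})$ implies $V=K_1$. On the other hand, if $\ZF$ is consistent, then $\rho+(\exists m\in\omega)\KWP_m$ is not height-categorical in $\AS$. Indeed, Fact~\ref{fact_monro} and compactness give a model $\calM$ as in Lemma~\ref{lem_jump}. For nonstandard $\nu$, its inner model $K_\nu$ satisfies $\KWP_{\nu+4}$. It satisfies $\KWP_n$ for no standard $n$, since it would then be isomorphic to $\calM$ by Lemmas~\ref{lem_inner} and~\ref{lem_iso}.
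\end{remark}

\section{Arbitrary axiomatizations of Zermelo--Fraenkel set theory}

Definiteness can depend on the scheme chosen to axiomatize a theory. For instance, the Replacement--Tarski scheme adds to $\rho$ the conjunct ``$P$ is not a satisfaction predicate''. Its instances still axiomatize $\ZF$, but it is categorical in the scheme $\rho$ \cite[Theorem 5.3c]{GL}. We show that no such device helps when the base is a theory.

\begin{thm}\label{thm_complete}
Suppose that $\ZF+\mho(S)$ is consistent and that $\ZF\vdash T_\tau$. Then $\tau$ is not height-complete in $S$. In fact, $\PC[S]$ does not prove that strong models of $\tau$ of the same height agree on $\Par$.
\end{thm}

\begin{proof}
Passing to $L$ and forcing both preserve $\mho(S)$. So, by Fact~\ref{fact_monro} and compactness, there are a countable $\calW\models\ZFC+\mho(S)$ with nonstandard $\omega$ and an element $x\in\calW$ such that:
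\begin{itemize}
\item $\calW\models$ ``$V$ is a set-generic extension of $L$'';
\item $L(x)^\calW\models\neg\KWP_n$ for every standard $n$.
\end{itemize}
Apply Lemma~\ref{lem_jump} to $L(x)^\calW$ to obtain a nonstandard $\nu\in E$. Let $K=K_\nu$ and $K'=K_{\nu+1}$, computed in $L(x)^\calW$. By Lemma~\ref{lem_K}, $K$ is an inner model of $K'$, and the two disagree on $\Par$. By Lemma~\ref{lem_inner}, the pair $\frakB=(K,K',\id_{\Ord})$ is $\rho$-strong. We claim that every $\frakB$-definable subset of either sort is definable in that sort alone. Since $\ZF\vdash T_\tau$, the pair is then $\tau$-strong, and Lemma~\ref{lem_up}b finishes the proof.

The claim holds for $K'$ because $\frakB$ is definable in $K'$. Let $Y\subseteq K$ be definable in $\frakB$, and work in $\calW$. Since $K\models\KWP_{\nu+4}$, Fact~\ref{fact_ks} gives $V=K[G]$ for a set-generic filter $G$. The class $Y$ is defined in $K[G]$ by an $\calL_\in$-formula $\psi(\cdot,\dot z^G)$ for some name $\dot z\in K$. For each $\theta$, the set $y_\theta=Y\cap V_\theta$ belongs to $K$ by Lemma~\ref{lem_inner}a. So some $p\in G$ forces that the elements of $V_\theta^K$ satisfying $\psi(\cdot,\dot z)$ are exactly those of $\check y_\theta$. As $G$ is a set, a single $p\in G$ does this for unboundedly many $\theta$. Then
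\[
Y=\{a\in K\colon p\Vdash\psi(\check a,\dot z)\},
\]
which is definable in $K$.
\end{proof}

The consistency hypothesis cannot be weakened. If it fails, then by Lemma~\ref{lem_down} $\PC[S]$ proves that $\rho$ has no strong models, so $\rho$ is vacuously height-categorical in $S$. For $S=\AS$, the hypothesis is just $\Con(\ZF)$. It also holds for every consistent extension $S$ of $\ZF$ in $\calL_\in$. Hence, in \cite[Theorem 5.5c]{GL}, the base scheme $\rho$ cannot be replaced with the theory $\ZF$, whatever large cardinal axioms are consistently added to it.

\bigskip

Without the assumption of equal height, even $V=L$ does not give categoricity.

\begin{thm}\label{thm_cat}
Suppose that $T_\tau\vdash\ZF$.

\textbf{a.} If $T_\tau+\mho(S)$ is consistent, then $\tau$ is not categorical in $S$.

\textbf{b.} If $T_\tau+\mho(S)+V=\HOD$ is consistent, then categoricity in $S$ fails already for strong models whose equality is that of the base.
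\end{thm}

\begin{proof}
a. Let $\calM$ be a countable model of $T_\tau+\mho(S)$. The pair $D_\omega(\calM)$ is $\tau$-strong. If $\tau$ were categorical in $S$, then Lemmas~\ref{lem_up}a and~\ref{lem_double} would give $n$ such that every set of $\calM$ injects into $\calP^n(\omega)$. This contradicts Cantor's theorem.

b. Take $\calM\models V=\HOD$ in part a. Then the maps $c_i$ from Lemma~\ref{lem_host} can be chosen to be injective. So the strong models in the proof of Lemma~\ref{lem_up} have the equality of the base.
\end{proof}

A scheme $\tau$ that is strongly internally categorical in the sense of \cite{EL} is categorical in the theory $T_\tau$ \cite[Theorem 3.4(1)]{GL}. Apply Theorem~\ref{thm_cat} with $S=T_\tau$. It shows that, if $\ZF$ is consistent, no scheme whose instances axiomatize $\ZF$ or $\ZFC$ is strongly internally categorical. This includes the Replacement--Tarski scheme, and so answers the question left open in \cite[Section 1]{ELM}. By part b, the answer does not depend on how equality is treated.

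\section{Standalone height-categoricity}

In the standalone setting, a sort has to accommodate only the parameter-free definable classes. This lets us pair a model with an independent copy of itself. The copy is generic for a class version of Vop\v{e}nka's forcing, and the density argument below is the one from Vop\v{e}nka's theorem \cite[Theorem 15.46]{Jec}. We force only formulas of the language of pairs, so no generic extension of the universe is needed.

\begin{lem}\label{lem_copy}
For every countable $\calM\models\ZF$, there is a countable $\Ord$-pair $\frakB=(\calM,\calN,F)$ with the following properties.

\textbf{a.} $\calN\equiv\calM$.

\textbf{b.} Every subset of either sort that is parameter-free definable in $\frakB$ is parameter-free definable in that sort.

\textbf{c.} If an injection from $\calM$ into $\calN$ is parameter-free definable in $\frakB$, then $\calM\models V=\HOD$.
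\end{lem}

\begin{proof}
For standard $m$, a \emph{condition of arity $m$} is an element of $\calM$ that is, in $\calM$, a nonempty ordinal definable set of $m$-tuples. Its \emph{projection} is obtained by deleting the last coordinate. Let $\mathbf{1}$ be the only condition of arity $0$.

For a formula $\varphi(\bar x;\bar y)$ and conditions $A,B$ of arities $|\bar x|,|\bar y|$, we define the relation $(A,B)\Vdash\varphi$ by recursion on $\varphi$:
\begin{itemize}
\item for atomic $\varphi$, it holds if $D_{\Ord}(\calM)\models\varphi(\bar a;\bar b)$ for all $\bar a\in A$ and $\bar b\in B$;
\item a conjunction is forced if both conjuncts are;
\item $(A,B)\Vdash\neg\varphi$ if there are no conditions $A'\subseteq A$ and $B'\subseteq B$ with $(A',B')\Vdash\varphi$;
\item $(A,B)\Vdash\exists x\,\varphi$ if $(A',B)\Vdash\varphi(\bar xx;\bar y)$ for some condition $A'$ with projection $A$;
\item $(A,B)\Vdash\exists y\,\varphi$ if $(A,B')\Vdash\varphi(\bar x;\bar yy)$ for some condition $B'$ with projection $B$.
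\end{itemize}
For each $\varphi$, this relation is parameter-free definable in $\calM$. By induction, it is preserved when $A$ and $B$ are replaced with smaller conditions. It is also symmetric: if $\varphi^{\mathrm{sw}}$ results from $\varphi$ by exchanging the sorts and reversing $F$, then $(A,B)\Vdash\varphi$ if and only if $(B,A)\Vdash\varphi^{\mathrm{sw}}$.

\bigskip

We build externally a sequence of conditions $C_0,C_1,\ldots$ whose arities are nondecreasing and unbounded, such that each member of $C_{l+1}$ extends or equals a member of $C_l$. For a tuple $\bar\imath=(i_1,\ldots,i_k)$ of standard natural numbers and large $l$, put $s_{\bar\imath}=(s_{i_1},\ldots,s_{i_k})$ and $C_l[\bar\imath]=\{s_{\bar\imath}\colon s\in C_l\}$. These conditions decrease with $l$. Let $U(\bar\imath)$ be the filter of conditions that include $C_l[\bar\imath]$ for large $l$. We require that:
\begin{enumerate}
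\item $U(\bar\imath)$ meets every $\calM$-definable class of conditions of arity $|\bar\imath|$ that is dense under inclusion;
\item if the projection of a condition $B'$ belongs to $U(\bar\imath)$, then $B'\in U(\bar\imath j)$ for some~$j$.
\end{enumerate}
There are countably many requirements, and we attend to each infinitely often. For (1), choose $B\subseteq C_l[\bar\imath]$ in the dense class and put $C_{l+1}=\{s\in C_l\colon s_{\bar\imath}\in B\}$. For (2), once $C_l[\bar\imath]$ is included in the projection of $B'$, put $C_{l+1}=\{sb\colon s\in C_l,\ s_{\bar\imath}b\in B'\}$ and let $j$ be the new coordinate.

Let $\frakB_0$ be the structure whose first sort is $\calM$ and whose second sort is the set of standard natural numbers. For now, treat equality on the second sort as an ordinary relation. We declare $i\in j$, $i=j$ and $F(a,j)$ true if, for large $l$ and all $s\in C_l$, we have $s_i\in s_j$, $s_i=s_j$ and $s_j=a\in\Ord$, respectively. We claim that
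\begin{equation}\label{eq_truth}
\frakB_0\models\varphi(\bar a;\bar\imath)\iff(A,B)\Vdash\varphi\ \text{ for some }A\ni\bar a\text{ and }B\in U(\bar\imath).\tag{$*$}
\end{equation}

We argue by induction on $\varphi$. For atomic formulas, the implication from right to left is immediate. For the converse, take $B=C_l[\bar\imath]$ with $l$ large, and take $\alpha$ with $\bar a\in V_\alpha$. If $\varphi$ concerns the first sort, let $A$ consist of the tuples from $V_\alpha$ that satisfy it. If it concerns the second sort, let $A$ consist of all tuples from $V_\alpha$. If it is $F(x_r,y)$, let $A$ consist of the tuples from $V_\alpha$ whose $r$-th entry is the ordinal $a_r$. Conjunctions are handled by intersecting conditions. For either existential quantifier, the implication from left to right follows by taking a projection. The converse follows from the definition of projection for the first sort, and from (2) for the second.

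It remains to treat negation. If the right-hand side of \eqref{eq_truth} held for both $\varphi$ and $\neg\varphi$, then intersecting the conditions would give a contradiction. So it suffices to find $A\ni\bar a$ and $B\in U(\bar\imath)$ such that $(A,B)$ \emph{decides} $\varphi$, that is, forces $\varphi$ or $\neg\varphi$. By (1), we need only show that the class
\[
\{B\colon(A,B)\text{ decides }\varphi\text{ for some }A\ni\bar a\}
\]
is dense. Fix a condition $B_0$. Let $Z$ be the class of tuples $\bar a'$ for which no $(A,B)$ with $\bar a'\in A$ and $B\subseteq B_0$ decides $\varphi$. This class is definable from $B_0$ alone. If it were nonempty, then $A_0=Z\cap V_\alpha$ would be a condition for large $\alpha$. By the clause for negation, some $(A,B)$ with $A\subseteq A_0$ and $B\subseteq B_0$ decides $\varphi$. The members of $A$ then lie outside $Z$, which is absurd. Thus $\bar a\notin Z$, and \eqref{eq_truth} is proved.

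\bigskip

By \eqref{eq_truth}, a sentence holds in $\frakB_0$ exactly when $(\mathbf{1},\mathbf{1})$ forces it. Hence \emph{the theory of $\frakB_0$ is closed under $\varphi\mapsto\varphi^{\mathrm{sw}}$}. In particular, the second sort satisfies the equality axioms. Let $\frakB=(\calM,\calN,F)$ be the quotient. Part a follows from the same symmetry. By its definition and by (2), $F$ is an $\in$-embedding with domain $\Ord^\calM$. By symmetry, its range is $\Ord^\calN$. So $\frakB$ is an $\Ord$-pair.

For b, let $\varphi(x)$ be a parameter-free formula with $x$ of the first sort. By \eqref{eq_truth}, it is equivalent in $\frakB$ to the $\calL_\in$-formula $\psi(x)$ saying that $(A,\mathbf{1})\Vdash\varphi$ for some condition $A\ni x$. Applying the symmetry to the sentence $\forall x(\varphi\leftrightarrow\psi)$ gives the claim for the second sort.

For c, let $\varphi(x;y)$ define an injection, let $a\in\calM$, and let $j$ represent the image of $a$. Take $A\ni a$ and $B\in U(j)$ with $(A,B)\Vdash\varphi$. By \eqref{eq_truth}, $\varphi(a';j)$ holds for every $a'\in A$. So $A=\{a\}$, and $a$ is ordinal definable in $\calM$.
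\end{proof}

\begin{thm}\label{thm_standalone}
Let $S$ be a sequential theory and let $\tau$ extend $\rho$. Then $\tau$ is standalone height-categorical in $S$ if and only if
\[
T_\tau^\pf+\mho(S)\vdash V=\HOD.
\]
The implication from left to right holds for every scheme $\tau$ such that $T_\tau^\pf\vdash\ZF$.
\end{thm}

\begin{proof}
Suppose that $T_\tau^\pf+\mho(S)\vdash V=\HOD$. By Lemma~\ref{lem_down}, two strong models of $\tau$ of the same height in a model of $\sPC[S]$ form a standalone $\rho$-strong $\Ord$-pair $\frakB$, and both satisfy $V=\HOD$. Each sort has a parameter-free definable bijection with its ordinals. Composing with $F$ gives a parameter-free definable bijection between the sorts. So the parameters of any definition in $\frakB$ can be taken from whichever sort we like, and $\frakB$ is $\rho$-strong by Lemma~\ref{lem_par}. Lemma~\ref{lem_iso}, with $n=0$, gives a parameter-free definable isomorphism. It is coded by a class by Lemma~\ref{lem_down}b.

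Conversely, suppose that $T_\tau^\pf\vdash\ZF$, as is the case when $\tau$ extends $\rho$ by Lemma~\ref{lem_par}. Let $\tau$ be standalone height-categorical in $S$, and let $\calM$ be any countable model of $T_\tau^\pf+\mho(S)$. Take $\frakB$ from Lemma~\ref{lem_copy}. By parts a and b of that lemma, $\frakB$ is standalone $\tau$-strong and standalone $\rho$-strong. By Lemma~\ref{lem_up}a, an isomorphism between its sorts is parameter-free definable. Hence $\calM\models V=\HOD$ by part c.
\end{proof}

In particular, if $\ZF$ is consistent, then $\rho+\AC$ is not standalone height-categorical in $\AS$. So the object parameters cannot be removed from \cite[Theorem 5.5a]{GL}. For this special case, one could also use $L$ and its Cohen extension, as in \cite[Theorem 2.16]{ELM}. Lemma~\ref{lem_copy} is what provides a counterexample for every consistent extension of $\ZF+V\neq\HOD$.

\end{document}
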